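\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[The motor effect in randomly flashing ratchets]{A short proof of the
Brownian motor effect in randomly flashing ratchets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motor proteins are often described by the randomly flashing ratchet, in which a
particle switches at random between free diffusion and diffusion in a periodic
potential. Vorotnikov proved that if the potential is strong and the particles
that feel it diffuse slowly, then the stationary masses of the wells are
strictly monotone, in a direction fixed by the position of a minimum of the
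potential relative to the diffusive mean of the neighbouring maxima. We give an
elementary proof of this theorem. Two choices of test function show that the
flux between adjacent wells tends to zero as the potential gets stronger, and a
Wronskian then compares the solution with an explicit profile. The proof also
shows that slow diffusion is not needed, and that the masses approach a
geometric progression with an explicit ratio.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Brownian motor} turns unbiased fluctuations into directed motion. The
usual explanation is the \emph{ratchet} mechanism: a periodic potential gathers
the particles at its minima and releases them, they spread by diffusion, and the
potential gathers them again. If the arrangement has no mirror symmetry, each
cycle can favour one direction. This is a standard picture of the way motor
proteins travel along filaments \citep{prost,ast,jul}.

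In the \emph{randomly flashing ratchet}, capture and release occur at random
times. The densities $p$ of attached and $P$ of detached particles obey
\begin{equation}\label{evol}
\left\{\begin{array}{l}
p_t-\sigma p_{xx}-\kappa(\psi_x p)_x=\nu P-\eta p,\\
P_t-\varsigma P_{xx}=\eta p-\nu P
\end{array}\right.
\end{equation}
on $(0,1)$, with no flux through the ends. The positive constants $\sigma$ and
$\varsigma$ are diffusion coefficients, $\kappa>0$ measures the strength of the
periodic potential $\psi(x)$, and $\nu(x)$ and $\eta(x)$ are the rates of
attachment and detachment. One speaks of a motor effect when the stationary
masses of the successive wells of $\psi$ are strictly monotone.

For the related model in which every state has its own potential, transport at
small diffusion was proved by \citet{chk} and \citet{hkm}, who studied an
associated system of ordinary differential equations, and by \citet{psb}, who
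used a Hamilton--Jacobi equation. The ratchet that flashes at prescribed times
was treated by \citet{kk} and \citet{v11}. System \eqref{evol} was analysed in
the limit of many short periods by \citet{psa} and \citet{ms}. For ratchets on
the whole line, \citet{kuv} measure transport by the velocity of the centre of
mass.

For \eqref{evol} with a fixed number of wells, the motor effect was established
by \citet[Theorem 2.1]{v14}. He introduced the \emph{diffusive mean} of the ends
of a well, and showed that for large $\kappa$ and small $\sigma$ the mass
accumulates on the left if the minimum of $\psi$ lies to the left of that mean.
His proof, the only one we know of, compares the solution with that of a limit
problem, the \emph{squeezing ratchet}. The limit problem is handled by
Schauder's theorem on an invariant set of functions, the Perron--Frobenius
theorem and a distributional maximum principle. Convergence to it is obtained
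from four lemmas, which pass through a diffusion-free equation and use weak
compactness of measures.

In this paper we keep the limit problem and replace both halves of the argument.
The point is that \emph{in the limit there is no flux through the maxima of the
potential}. The squeezing ratchet can therefore be solved by hand, one well at a
time. The distance from the true solution to this explicit one is bounded by the
fluxes at the maxima and the spread of $p$ about the minima, and these are small
because an attached particle can hardly climb out of its well. The tools are
integration by parts and linear ordinary differential equations of second order.
No fixed point is sought and no subsequence is extracted. As a by-product, we
remove the smallness assumption on $\sigma$ and find the limiting ratio of the
masses of adjacent wells.

The transport theorem, the diffusive mean and the idea of comparing with the
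squeezing ratchet are due to \citet{v14}, although none of his results is
assumed here. Using the potential as a Lyapunov test function is a standard
device for Fokker--Planck equations, and comparison through a Wronskian goes
back to Sturm.

Section 2 states the problem and the main result, Theorem \ref{main}. Section 3
illustrates it with two examples, which are not used later. In Section 4 we
solve the squeezing ratchet and state the comparison estimate. In Section 5 we
let $\kappa\to+\infty$ and deduce the theorem. Section 6 is a brief discussion.
The three auxiliary statements are proved in the appendices.

\section{Preliminaries}

The stationary states of \eqref{evol} are the solutions of
\begin{equation}\label{stat}
\left\{\begin{array}{ll}
-\sigma p_{xx}-\kappa(\psi_x p)_x=\nu P-\eta p, & x\in(0,1),\\
-\varsigma P_{xx}=\eta p-\nu P, & x\in(0,1),\\
\sigma p_x+\kappa\psi_x p=0,\quad P_x=0, & x=0,1,\\
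p\geq0,\quad P\geq0,\quad \int_0^1(p+P)\,dx=1.
\end{array}\right.
\end{equation}
Our hypotheses are those of \citet{v14}. An integer $k>1$ and a number
$a\in(0,1/k)$ are given, and
\[
x_i=\frac{i-1}{k}\quad(1\leq i\leq k+1),\qquad
a_i=x_i+a\quad(1\leq i\leq k).
\]
The functions $\psi$, $\nu>0$ and $\eta>0$ are smooth and $1/k$-periodic, and
\begin{equation}\label{slope}
\psi_x<0\ \text{ on }(x_i,a_i),\qquad \psi_x>0\ \text{ on }(a_i,x_{i+1}).
\end{equation}
Thus $\psi_x$ vanishes exactly at the maxima $x_i$ and the minima $a_i$, which
may be degenerate. The $i$-th \emph{well} is $I_i=[x_i,x_{i+1}]$, and we write
$\widehat\Phi_i=\int_{I_i}\Phi\,dx$.

Problem \eqref{stat} is uniquely solvable in $W^2_1(0,1)\times W^2_1(0,1)$; see
\citet{chk} and \citet[Section 2]{v14}. We do not use this fact, since our
estimates hold for every solution. By the equations, such a solution is of class
$C^2$ on $[0,1]$. Integrating the second equation over a well gives
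\begin{equation}\label{balance}
\varsigma\,[P_x(x_i)-P_x(x_{i+1})]=\int_{I_i}(\eta p-\nu P)\,dx.
\end{equation}

Throughout, $\bar\sigma>0$ is an arbitrary fixed number and
$0<\sigma\leq\bar\sigma$. The letter $C$ denotes various positive constants that
depend only on $k,\psi,\nu,\eta,\varsigma,\bar\sigma$. We write $o(1)$ for a
quantity that tends to zero as $\kappa\to+\infty$, uniformly in $\sigma$ and,
where relevant, in $x$.

\begin{defn}[Vorotnikov]
Let $\phi$ be a positive continuous function on $[A,B]$. A point $s\in(A,B)$ is
a \emph{$\phi$-diffusive mean} of $A$ and $B$ if some function $U$ satisfies
\begin{equation}\label{mean}
\phi U-U_{xx}=\delta_s,\qquad U_x(A)=U_x(B)=0,\qquad U(A)=U(B).
\end{equation}
\end{defn}

Here $\delta_s$ is the Dirac mass. The equation says that $U$ is continuous,
that $U_{xx}=\phi U$ on either side of $s$, and that $U_x(s-)-U_x(s+)=1$.

\begin{prop}\label{cross}
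Let $u$ and $v$ be the solutions of $y_{xx}=\phi y$ on $[A,B]$ with
\[
u(A)=1,\quad u_x(A)=0,\qquad v(B)=1,\quad v_x(B)=0.
\]
Then $u$ is strictly increasing, $v$ is strictly decreasing, and $u(s)=v(s)$ at
exactly one point $s\in(A,B)$. This point is the unique $\phi$-diffusive mean of
$A$ and $B$.
\end{prop}

Except in Appendix \ref{appA}, the functions $u,v\geq1$ will be those
corresponding to $\phi=\nu/\varsigma$ and $[A,B]=[0,1/k]$. Let $S$ be the
$\nu/\varsigma$-diffusive mean of $0$ and $1/k$, and put
\begin{equation}\label{rho}
\rho=\frac{u(a)}{v(a)}.
\end{equation}
By Proposition \ref{cross}, $\rho<1$ if $a<S$, and $\rho>1$ if $a>S$.

\begin{theorem}\label{main}
Suppose that $a<S$. For every $\bar\sigma>0$ there is $\kappa_0$ such that,
whenever $\kappa\geq\kappa_0$ and $0<\sigma\leq\bar\sigma$, the solution of
\eqref{stat} satisfies
\begin{gather}
\widehat p_1>\widehat p_2>\dots>\widehat p_k,\label{chainp}\\
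\widehat P_1>\widehat P_2>\dots>\widehat P_k,\label{chainP}\\
P(x)>P(x+1/k),\qquad 0\leq x\leq1-1/k.\label{point}
\end{gather}
If $a>S$, the same holds with the inequalities between the masses and between
the densities reversed. For every $a$,
\begin{equation}\label{ratio}
\frac{\widehat p_{i+1}}{\widehat p_i}=\rho+o(1),\qquad
\frac{P(x+1/k)}{P(x)}=\rho+o(1),
\end{equation}
where $1\leq i<k$ and $0\leq x\leq1-1/k$.
\end{theorem}

\begin{remark}
This contains Theorem 2.1 and Remark 2.1 of \citet{v14}, where
\eqref{chainp}--\eqref{point} are proved for large $\kappa$ and for $\sigma$
below a threshold that depends on $\kappa$.
\end{remark}

\section{Applications of Theorem \ref{main}}

Formula \eqref{rho} makes the direction of transport easy to read off. We
illustrate this in two situations considered by \citet[Section 3]{v14}.

\begin{example}
If $\nu$ is constant and $\mu=\sqrt{\nu/\varsigma}$, then
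\[
\rho=\frac{\cosh(\mu a)}{\cosh(\mu(1/k-a))}.
\]
So $S=\frac1{2k}$, and a strong potential drives the mass towards the side to
which its minima are displaced from the centres of the wells.
\end{example}

\begin{example}
Let $a=\frac1{2k}$, as for a symmetric potential, and let $\nu(x)\leq\nu(1/k-x)$
on $[0,a]$, the two sides not being identically equal. For $w(x)=v(1/k-x)$ we
have
\[
\varsigma\,u^2(x)\,(w/u)_x(x)=\int_0^x[\nu(1/k-y)-\nu(y)]\,u(y)w(y)\,dy.
\]
Since $w(0)=u(0)$, it follows that $v(a)=w(a)>u(a)$. Hence $\rho<1$, and the
asymmetry of the attachment rate alone sends the mass to the left.
\end{example}

\section{Explicit solution of the squeezing ratchet}

In the squeezing ratchet, a particle that attaches in the well $I_i$ is moved at
once to $a_i$. The stationary density $Q$ of detached particles then solves
\begin{equation}\label{squeeze}
\nu Q-\varsigma Q_{xx}=\sum_{i=1}^k\widehat{(\nu Q)}_i\,\delta_{a_i},\qquad
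Q_x(0)=Q_x(1)=0.
\end{equation}
Integration over $I_i$ gives $Q_x(x_i)=Q_x(x_{i+1})$, so $Q_x$ vanishes at every
$x_i$. Within a well, $Q$ must then be a multiple of a translate of $u$ to the
left of the minimum, and a multiple of a translate of $v$ to the right of it.
Continuity determines all the multiples from $Q(0)$.

Equation \eqref{squeeze} serves only as motivation. Guided by it, we
\emph{define}, for $i=1,\dots,k$,
\begin{equation}\label{Q}
Q(x)=\left\{\begin{array}{ll}
\rho^{\,i-1}u(x-x_i), & x_i\leq x\leq a_i,\\
\rho^{\,i}\,v(x-x_i), & a_i\leq x\leq x_{i+1}.
\end{array}\right.
\end{equation}
The pieces match because $u(a)=\rho v(a)$ and $v(1/k)=u(0)=1$. Thus $Q$ is a
positive continuous function on $[0,1]$, independent of $\sigma$ and $\kappa$,
with $Q(0)=1$. By construction and by the periodicity of $\nu$,
\begin{equation}\label{geom}
Q(x+1/k)=\rho\,Q(x),\qquad
\widehat{(\nu Q)}_{i+1}=\rho\,\widehat{(\nu Q)}_i.
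\end{equation}

We measure how far a solution of \eqref{stat} is from this idealized behaviour
by the single number
\[
E=\sum_{i=1}^k\left(|P_x(x_i)|+\int_{I_i}|x-a_i|\,p(x)\,dx\right).
\]

\begin{lemma}\label{compare}
Every solution of \eqref{stat} satisfies
\begin{gather}
|P(x)-P(0)Q(x)|\leq CE,\qquad 0\leq x\leq1,\label{compP}\\
\big|\eta(a)\,\widehat p_i-P(0)\,\widehat{(\nu Q)}_i\big|\leq CE,\qquad
1\leq i\leq k.\label{compp}
\end{gather}
\end{lemma}

\section{Asymptotics of the randomly flashing ratchet}

It remains to know that a strong potential stops the flux between the wells and
confines the attached particles to the minima.

\begin{lemma}\label{small}
The solutions of \eqref{stat} satisfy $E=o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{compare} and \ref{small},
\[
1=\int_0^1(P+p)\,dx=P(0)\int_0^1\Big(1+\frac{\nu}{\eta(a)}\Big)Q\,dx+o(1).
\]
Hence $P(0)=\lambda+o(1)$, where $\lambda>0$ is the reciprocal of the last
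integral. The same lemmas now give
\[
P(x)=\lambda Q(x)+o(1),\qquad
\widehat p_i=\frac{\lambda}{\eta(a)}\,\widehat{(\nu Q)}_i+o(1).
\]
Since $\min Q>0$, these quantities are positive for large $\kappa$, and
\eqref{geom} yields \eqref{ratio}. If $a<S$, then $\rho<1$, so \eqref{chainp}
and \eqref{point} hold for all large $\kappa$, uniformly in
$\sigma\leq\bar\sigma$. Integrating \eqref{point} over $I_1,\dots,I_{k-1}$ gives
\eqref{chainP}. If $a>S$, then $\rho>1$ and the inequalities are reversed.
\end{proof}

\section{Discussion}

In a strong potential, each well holds about $\rho$ times the mass of its left
neighbour, in both states. The number $\rho$ involves the potential only through
the position of its minima. It depends on the attachment rate through
$\nu/\varsigma$, and it does not depend on the detachment rate $\eta$ or on
$\sigma$. The diffusive mean is the position of the minimum at which $\rho=1$.
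In that borderline case the limit is periodic, and our argument does not decide
the direction of transport at finite $\kappa$.

In particular, the motor effect does not require the attached particles to
diffuse more slowly than the free ones. The case $\sigma=\varsigma$, which is
common in models of motor proteins, is covered once the potential is strong
enough.

\appendix

\section{Proof of Proposition \ref{cross}}\label{appA}

We have $u_x(x)=\int_A^x\phi u\,dy$, which is positive for $x>A$ as long as $u$
has stayed positive. So $u$ has no first zero, and $u_x>0$ on $(A,B]$. In the
same way, $v_x<0$ on $[A,B)$. The function $u-v$ therefore increases strictly
from $1-v(A)<0$ to $u(B)-1>0$, and has exactly one zero.

If $U$ solves \eqref{mean}, then uniqueness for the Cauchy problem gives
$U=U(A)u$ on $[A,s]$ and $U=U(B)v$ on $[s,B]$. The common value $U(A)=U(B)$ is
nonzero because $U\not\equiv0$, so continuity at $s$ forces $u(s)=v(s)$.
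Conversely, if $u(s)=v(s)$, then $U=\min(u,v)/(u_x(s)-v_x(s))$ solves
\eqref{mean}. \qed

\section{Proof of Lemma \ref{compare}}

On $[x_i,a_i]$ we have $\varsigma Q_{xx}=\nu Q$ and $Q_x(x_i)=0$. By the second
equation of \eqref{stat}, the Wronskian $W=QP_x-PQ_x=Q^2(P/Q)_x$ satisfies on
this interval
\[
\varsigma W_x=-\eta pQ,\qquad W(x_i)=Q(x_i)P_x(x_i).
\]
Since $Q$ is bounded above and below by positive constants,
\[
|(P/Q)_x(x)|\leq C|P_x(x_i)|+C\int_{x_i}^x p(y)\,dy,\qquad x_i\leq x\leq a_i.
\]
Integrating in $x$, we obtain
\[
\int_{x_i}^{a_i}|(P/Q)_x|\,dx
\leq C|P_x(x_i)|+C\int_{x_i}^{a_i}(a_i-y)\,p(y)\,dy\leq CE.
\]
The same computation, started from $x_{i+1}$, gives the bound $CE$ on
$[a_i,x_{i+1}]$; for $i=k$, recall that $P_x(1)=0$. So the continuous function
$P/Q$, which equals $P(0)$ at $0$, has total variation at most $CE$ on $[0,1]$.
This proves \eqref{compP}.

Next, \eqref{balance} and $\eta(a_i)=\eta(a)$ give
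\[
\eta(a)\,\widehat p_i-\widehat{(\nu P)}_i
=\int_{I_i}[\eta(a_i)-\eta(x)]\,p\,dx+\varsigma\,[P_x(x_i)-P_x(x_{i+1})].
\]
As $\eta$ is Lipschitz, the right-hand side is at most $CE$ in absolute value.
Together with \eqref{compP}, this proves \eqref{compp}. \qed

\section{Proof of Lemma \ref{small}}

By \eqref{stat}, $\varsigma|P_x|\leq\int_0^1(\eta p+\nu P)\,dx\leq C$ and
$\min P\leq1$. Hence $P\leq C$.

Let $\varphi\in C^2[0,1]$ with $\varphi_x(0)=\varphi_x(1)=0$. Multiplying the
first equation of \eqref{stat} by $\varphi$ and integrating by parts, we get
\begin{equation}\label{weak}
\int_0^1(\eta p-\nu P)\varphi\,dx+\kappa\int_0^1\psi_x\varphi_x\,p\,dx
=\sigma\int_0^1\varphi_{xx}\,p\,dx.
\end{equation}
Fix $\delta$ with $0<3\delta<\min(a,1/k-a)$; the constants $C$ below do not
depend on it. Let $K$ be the set of points of $[0,1]$ at distance at least
$\delta$ from all the $x_j$ and $a_j$.

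First take $\varphi=\psi$ in \eqref{weak}. The total mass is one and
$\sigma\leq\bar\sigma$, so $\kappa\int_0^1\psi_x^2\,p\,dx\leq C$. Since
$\min_K\psi_x^2>0$ by \eqref{slope}, for our fixed $\delta$ we have
\begin{equation}\label{onK}
\int_K p\,dx=o(1).
\end{equation}

Now take for $\varphi$ a smooth cutoff $\varphi_i$ of the $i$-th well. It
vanishes outside $(x_i+\delta,x_{i+1}-\delta)$, equals $1$ on
$[x_i+2\delta,x_{i+1}-2\delta]$, and is monotone on each of the two remaining
intervals, which lie in $K$. This function rises where $\psi$ falls and falls
where $\psi$ rises, so $\psi_x(\varphi_i)_x\leq0$. By \eqref{weak} and
\eqref{onK},
\begin{equation}\label{trap}
\int_{I_i}(\eta p-\nu P)\varphi_i\,dx
\geq\sigma\int_K(\varphi_i)_{xx}\,p\,dx\geq-\delta
\end{equation}
for all $\kappa$ above a threshold that depends on $\delta$ but not on $\sigma$.

Put $m_i=\int_{I_i}\eta p\,(1-\varphi_i)\,dx\geq0$. Since $P\leq C$, we have
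$\int_{I_i}\nu P\,(1-\varphi_i)\,dx\leq C\delta$. Thus \eqref{balance} and
\eqref{trap} give
\begin{equation}\label{key}
\varsigma\,[P_x(x_i)-P_x(x_{i+1})]\geq m_i-C\delta,\qquad i=1,\dots,k.
\end{equation}
The left-hand sides telescope, and $P_x(x_1)=P_x(x_{k+1})=0$. Summing
\eqref{key} over $i<j$, over $i\geq j$ and over all $i$, we find respectively
\[
P_x(x_j)\leq C\delta,\qquad P_x(x_j)\geq-C\delta,\qquad
\sum_{i=1}^k m_i\leq C\delta.
\]

Finally, every point of $I_i$ lies within $\delta$ of $a_i$, or within $\delta$
of an end of $I_i$ (where $\varphi_i=0$), or in $K$. Therefore, by \eqref{onK},
\[
\int_{I_i}|x-a_i|\,p\,dx\leq\delta+\frac{m_i}{\min\eta}+\int_K p\,dx
\leq C\delta
\]
for large $\kappa$. We have shown that $E\leq C\delta$ for all
$\sigma\leq\bar\sigma$ once $\kappa$ exceeds a threshold depending on $\delta$.
Since $\delta$ is arbitrarily small, $E=o(1)$. \qed

\end{document}
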